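\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\Nor}{{\sf Nor}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tA}{\widetilde{\cA}}

\title[A short proof of strong solidity]{Markov semi-groups on compact quantum groups and a short proof of strong solidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caspers showed that a compact quantum group of Kac type with the W$^\ast$-CBAP is strongly solid if it carries an immediately $L_2$-compact quantum Markov semi-group (QMS) that is approximately linear with almost commuting intertwiners. He also derived the Akemann-Ostrand property from such a QMS. We give a short proof of both results, under a weaker hypothesis that concerns the norm of a single intertwiner. One integration along the semi-group produces completely positive maps from which both conclusions follow directly. The proof of strong solidity uses no closable derivations, Riesz transforms or exactness. We also recover the applications to free wreath products and easy quantum groups.
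\end{abstract}

\maketitle

The free group factors have no Cartan subalgebra \cite{Voiculescu}. Ozawa and Popa \cite{OP1} traced this to a stronger property, strong solidity: a diffuse amenable subalgebra always has an amenable normalizing algebra. Their method has two inputs. An approximation property makes amenable subalgebras weakly compact, which by \cite{Ozawa} holds whenever the ambient algebra has the W$^\ast$-CBAP. A geometric input, such as a deformation, a derivation or the Akemann-Ostrand property, then turns weak compactness into amenability of the normalizer.

For quantum groups the geometric input was first supplied by Isono \cite{Isono}, building on \cite{VV}. Caspers \cite{CasGradient}, \cite{Cas} obtained it from quantum Markov semi-groups (QMS's). His criterion reads as follows; the terminology is recalled in Sections \ref{Sect=Prelim} and \ref{Sect=Defect}.

\begin{thm}[Theorems 0.2 and 0.3 of \cite{Cas}]\label{Thm=Main}
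Let $\bG$ be a multiplicity free compact quantum group of Kac type. Let $\Phi$ be an immediately $L_2$-compact QMS of central multipliers on $\bG$ that is approximately linear with almost commuting intertwiners.
\begin{enumerate}
\item If $L_\infty(\bG)$ has the W$^\ast$-CBAP, then it is strongly solid.
\item If $C_r(\bG)$ is locally reflexive, then $L_\infty(\bG)$ satisfies AO$^+$.
\end{enumerate}
\end{thm}

The proof in \cite{Cas} starts with estimates on isotypical projections, which give the immediately gradient-$\mathcal S_2$ property. By \cite{CasGradient} the derivation of Cipriani and Sauvageot \cite{CS} then takes values in a weakly coarse bimodule. Part (1) follows by adapting \cite{OP2}, which rests on Peterson's deformation \cite{Peterson}. Part (2) follows by adapting the proof in \cite{CIW} that the Riesz transform is almost bimodular, which requires a growth condition on the eigenvalues.

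Later work has reorganized these steps. Borst, Caspers and Wasilewski \cite{BCW} streamline the bimodule arguments for groups. Ding and Peterson \cite[Theorem 7.11]{DP} pass from a derivation on a weakly exact algebra to biexactness, which together with the W$^\ast$-CBAP gives strong solidity. Kumar and Wirth \cite{KW} obtain solidity from derivations in the non-tracial case.

\vspace{0.3cm}

This paper gives a direct proof of Theorem \ref{Thm=Main}. Apart from textbook material, part (1) uses only Ozawa's weak compactness theorem, on which the earlier proofs also rely. Part (2) uses only textbook material. There are two ideas.

Firstly, all the hypotheses on fusion rules and eigenvalues serve to bound one intertwiner $K(\alpha,\beta,\gamma)$, which we call the defect of $\Phi$. The Hilbert-Schmidt norm that has to be estimated is given by an exact formula in terms of $K$. We only need the defect to be summable in the sense of Definition \ref{Dfn=Summable}.

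Secondly, write $M=L_\infty(\bG)$, let $\Delta$ be the generator of $\Phi$, and let $L_a$ and $R_a$ denote left and right multiplication. For an explicit four-term expression $\Gamma$ we consider
\[
\theta_t(z)=\int_0^t e^{-s\Delta}\,\Gamma\big((\Phi_{t-s}\otimes\Phi_{t-s})(z)\big)\,e^{-s\Delta}\,ds .
\]
This is a normal completely positive map $M\overline{\otimes}M^\op\to B(L_2(M))$. For $z=a\otimes 1$ the integrand is a derivative, so that
\[
\theta_t(a\otimes 1)=L_{\Phi_t(a)}-e^{-t\Delta}L_a e^{-t\Delta},\qquad a\in M,
\]
and likewise for $R_a$. The last term is compact. The identity holds on all of $M$, so no local reflexivity or deformation estimate is needed to leave the polynomial algebra. This leads to the following result.

\begin{thm}\label{Thm=General}
Both conclusions of Theorem \ref{Thm=Main} hold for every compact quantum group of Kac type that carries an immediately $L_2$-compact QMS of central multipliers with summable defect.
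\end{thm}

Summability of the defect is also easy to check, and we recover the examples of \cite[Theorem 0.5]{Cas}.

\begin{thm}\label{Thm=Examples}
The von Neumann algebras of the following quantum groups are strongly solid and satisfy AO$^+$:
\begin{enumerate}
\item $O_N^+$ and $U_N^+$ for $N\geq 3$;
\item $B_N^+$, $B_N'^{+}$ and $B_N^{\#+}$ for $N\geq 4$;
\item $S_N^+$, $S_N'^{+}$ and $H_N^{s+}$ for $N\geq 5$ and $2\leq s\leq\infty$.
\end{enumerate}
\end{thm}

Several ingredients are borrowed. The maps $\Psi^{a,c}$ below, and the use of Hilbert-Schmidt coefficients to obtain normal functionals, come from \cite{CasGradient}, \cite{CIW} and \cite[Section 3.1]{BCW}. The positivity of $\Gamma$ is the computation underlying \cite{CS}. Differentiating along a semi-group run in two time directions is a classical device, see \cite{BE}. Our use of a state that vanishes on the compact operators follows the argument of Boutonnet and Carderi \cite{BC} for groups, which has its roots in \cite{ChS} and \cite{PV}. What we add is the formula for the defect and the maps $\theta_t$. We do not treat the non-tracial variants in \cite{Cas}, and we prove the stability properties for our weaker condition only.

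\vspace{0.3cm}

\noindent{\it Structure.} Section \ref{Sect=Prelim} fixes notation. Section \ref{Sect=Defect} introduces the defect and shows that Theorem \ref{Thm=General} contains Theorem \ref{Thm=Main}. Section \ref{Sect=Theta} constructs the completely positive maps. Sections \ref{Sect=Solid} and \ref{Sect=AO} deduce the two parts of Theorem \ref{Thm=General}. Section \ref{Sect=Examples}, which is not needed for this, proves Theorem \ref{Thm=Examples}.

\section{Preliminaries}\label{Sect=Prelim}

Standard facts on completely positive (cp) and unital completely positive (ucp) maps can be found in \cite{BO}. We write $X\equiv Y$ if $X-Y$ is a compact operator.

\subsection{Strong solidity and weak compactness}
Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state. Let $H=L_2(M)$, with $\langle x,y\rangle=\tau(y^\ast x)$, and put $L_ax=ax$ and $R_ax=xa$.

The algebra $M$ has the {\it W$^\ast$-CBAP} if its identity map is a pointwise $\sigma$-weak limit of normal finite rank maps with uniformly bounded cb-norms. For $P\subseteq M$ let $\Nor_M(P)$ be the group of unitaries $u\in M$ with $uPu^\ast=P$. One calls $M$ {\it strongly solid} if $\Nor_M(P)''$ is amenable for every diffuse amenable $P\subseteq M$. A subalgebra $Q\subseteq M$ is amenable as soon as $B(H)$ has a $Q$-central state that extends $\tau|_Q$ \cite{Connes}.

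Following \cite{Isono}, $M$ satisfies {\it AO$^+$} if there are a $\sigma$-weakly dense, unital, locally reflexive C$^\ast$-subalgebra $B\subseteq M$ and a ucp map $\theta:B\otimes_{\min}B^\op\to B(H)$ with $\theta(a\otimes c^\op)\equiv L_aR_c$ for all $a,c\in B$.

We quote \cite[Theorem B]{Ozawa} in the form given by \cite[Definition 3.1 and Proposition 3.2]{OP1}.

\begin{thm}[Ozawa]\label{Thm=WC}
Let $M$ have the W$^\ast$-CBAP and let $P\subseteq M$ be amenable. There is a net of unit vectors $\eta_i\in L_2(P\overline{\otimes}\overline{P})_+$ such that $\langle(a\otimes1)\eta_i,\eta_i\rangle=\tau(a)$ for $a\in P$, and
\[
\Vert(v\otimes\overline v)\eta_i-\eta_i\Vert_2\to0,\qquad
\Vert(u\otimes\overline u)\eta_i(u\otimes\overline u)^\ast-\eta_i\Vert_2\to0
\]
for all unitaries $v\in P$ and all $u\in\Nor_M(P)$.
\end{thm}

\subsection{Compact quantum groups}
We refer to \cite{NT}. Let $\bG$ be a compact quantum group and let $\cA=\Pol(\bG)\subseteq C_r(\bG)\subseteq L_\infty(\bG)$. A finite dimensional unitary representation $\alpha$ is given by a unitary $u^\alpha\in\cA\otimes B(H_\alpha)$, and $u^{\alpha\otimes\beta}=u^\alpha_{12}u^\beta_{13}$. We have $n_\alpha:=\dim H_\alpha\leq\qdim(\alpha)$.

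If $\bG$ is of Kac type, then the Haar state is a trace $\tau$ and $n_\alpha=\qdim(\alpha)$. The elements $n_\beta^{1/2}u^\beta_{kl}$, $\beta\in\Irr(\bG)$, then form an orthonormal basis of $L_2(\bG)$.

Let $\alpha,\beta,\gamma,\delta$ be irreducible with $\delta\subseteq\alpha\otimes\beta\otimes\gamma$. Frobenius duality gives $\beta\subseteq\overline\alpha\otimes\delta\otimes\overline\gamma$, so $n_\delta\geq n_\beta/(n_\alpha n_\gamma)$. Hence, counting multiplicities,
\begin{equation}\label{Eqn=Count}
\alpha\otimes\beta\otimes\gamma\ \text{ has at most }(n_\alpha n_\gamma)^2\text{ irreducible summands.}
\end{equation}

\subsection{Quantum Markov semi-groups}
A {\it QMS of central multipliers} is a semi-group $\Phi=(\Phi_t)_{t\geq0}$ of normal ucp maps on $L_\infty(\bG)$ such that $\Phi_t(u^\beta_{kl})=e^{-t\Delta_\beta}u^\beta_{kl}$ for $\beta\in\Irr(\bG)$, with $\Delta_\beta\geq0$. Its generator is the map $\Delta:\cA\to\cA$ given by $u^\beta_{kl}\mapsto\Delta_\beta u^\beta_{kl}$.

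We write $T_t=e^{-t\Delta}$ for the extension of $\Phi_t$ to $L_2(\bG)$. The QMS is {\it immediately $L_2$-compact} if $T_t$ is compact for all $t>0$. In the Kac case $\tau\circ\Phi_t=\tau$ and $\tau(\Delta(x)y)=\tau(x\Delta(y))$ for $x,y\in\cA$. Following \cite{CasGradient} we put
\[
\Psi^{a,c}(x)=\Delta(axc)-\Delta(ax)c-a\Delta(xc)+a\Delta(x)c,\qquad a,c,x\in\cA .
\]

\section{The defect of a semi-group}\label{Sect=Defect}

For a representation $\beta$, not necessarily irreducible, let $D_\beta\in B(H_\beta)$ act as $\Delta_\delta$ on the $\delta$-isotypical component, for each $\delta\in\Irr(\bG)$. Thus
\begin{equation}\label{Eqn=D}
(\Delta\otimes\id)(u^\beta)=u^\beta(1\otimes D_\beta).
\end{equation}

\begin{dfn}\label{Dfn=Summable}
The {\it defect} of $\Phi$ is the family of self-intertwiners of $\alpha\otimes\beta\otimes\gamma$ given by
\[
K(\alpha,\beta,\gamma)=D_{\alpha\otimes\beta\otimes\gamma}-D_{\alpha\otimes\beta}\otimes1-1\otimes D_{\beta\otimes\gamma}+1\otimes D_\beta\otimes1 .
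\]
It is {\it summable} if for all $\alpha,\gamma\in\Irr(\bG)$,
\begin{equation}\label{Eqn=Summable}
\sum_{\beta\in\Irr(\bG)}e^{-t\Delta_\beta}\qdim(\beta)^2\,\Vert K(\alpha,\beta,\gamma)\Vert^2<\infty\qquad\text{for all }t>0 .
\end{equation}
\end{dfn}

\subsection{Approximate linearity with almost commuting intertwiners}
In this subsection $\bG$ is {\it multiplicity free}: an irreducible $\delta$ occurs at most once in a tensor product $\alpha\otimes\beta$ of two irreducibles. If it occurs, let $V^{\alpha,\beta}_\delta:H_\alpha\otimes H_\beta\to H_\delta$ be a coisometric intertwiner.

Fix $\alpha,\gamma\in\Irr(\bG)$. For $\beta\in\Irr(\bG)$ consider the following sets of pairs of irreducibles and the associated coisometries:
\begin{align*}
\mathcal L_\beta&=\{(\beta_1,\beta_2):\beta_1\subseteq\alpha\otimes\beta,\ \beta_2\subseteq\beta_1\otimes\gamma\},
& W_{\beta_1,\beta_2}&=V^{\beta_1,\gamma}_{\beta_2}(V^{\alpha,\beta}_{\beta_1}\otimes1),\\
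\mathcal R_\beta&=\{(\beta_1',\beta_2):\beta_1'\subseteq\beta\otimes\gamma,\ \beta_2\subseteq\alpha\otimes\beta_1'\},
& W'_{\beta_1',\beta_2}&=V^{\alpha,\beta_1'}_{\beta_2}(1\otimes V^{\beta,\gamma}_{\beta_1'}).
\end{align*}

\begin{dfn}[Definition 2.2 of \cite{Cas}]\label{Dfn=Almost}
The QMS $\Phi$ is {\it approximately linear with almost commuting intertwiners} if for all $\alpha,\gamma\in\Irr(\bG)$ there are a finite set $A_{00}\subseteq\Irr(\bG)$, a set $A\subseteq\Irr(\bG)\setminus A_{00}$ and $C>0$ with the following properties. Put $\epsilon_\beta=C\qdim(\beta)^{-1}$ for $\beta\in A$ and $\epsilon_\beta=0$ otherwise. For each $\beta\notin A_{00}$ there is a bijection $\mathcal L_\beta\to\mathcal R_\beta$ of the form $(\beta_1,\beta_2)\mapsto(\beta_1',\beta_2)$ such that, for all $(\beta_1,\beta_2)\in\mathcal L_\beta$:
\begin{enumerate}
\item $|\Delta_\beta-\Delta_{\beta_1}-\Delta_{\beta_1'}+\Delta_{\beta_2}|\leq\epsilon_\beta$, and $|\Delta_\beta-\Delta_{\beta_1}|\leq C$ if $\beta\in A$;
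\item $\inf_{z\in\mathbb T}\Vert W_{\beta_1,\beta_2}-zW'_{\beta_1',\beta_2}\Vert\leq\epsilon_\beta$.
\end{enumerate}
Moreover $\#\{\beta\in A:\Delta_\beta<n\}$ is bounded by a polynomial in $n$, and $\sum_{\beta\in A}\qdim(\beta)^{-2}<\infty$.
\end{dfn}

\begin{prop}\label{Prop=AlmostSummable}
A QMS as in Definition \ref{Dfn=Almost} has summable defect.
\end{prop}

\begin{proof}
Let $\beta\notin A_{00}$. For $j=(\beta_1,\beta_2)\in\mathcal L_\beta$ put $p_j=W_{\beta_1,\beta_2}^\ast W_{\beta_1,\beta_2}$ and $p_j'=(W'_{\beta_1',\beta_2})^\ast W'_{\beta_1',\beta_2}$. Each of the families $(p_j)$ and $(p'_j)$ consists of orthogonal projections with sum $1$, and $\Vert p_j-p_j'\Vert\leq2\epsilon_\beta$. We have
\[
D_{\alpha\otimes\beta}\otimes1=\sum_j\Delta_{\beta_1}p_j,\qquad
1\otimes D_{\beta\otimes\gamma}=\sum_j\Delta_{\beta_1'}p_j',\qquad
D_{\alpha\otimes\beta\otimes\gamma}=\sum_j\Delta_{\beta_2}p_j' .
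\]
Therefore
\[
K(\alpha,\beta,\gamma)=\sum_j(\Delta_\beta-\Delta_{\beta_1}-\Delta_{\beta_1'}+\Delta_{\beta_2})p_j'+\sum_j(\Delta_\beta-\Delta_{\beta_1})(p_j-p_j').
\]
This vanishes if $\beta\notin A$. If $\beta\in A$, then by \eqref{Eqn=Count} its norm is at most $(1+2Cn_\alpha^2n_\gamma^2)\epsilon_\beta$. Apart from finitely many terms, the series \eqref{Eqn=Summable} is thus dominated by a multiple of $\sum_{\beta\in A}e^{-t\Delta_\beta}$. This converges by the polynomial bound.
\end{proof}

Hence Theorem \ref{Thm=Main} is a special case of Theorem \ref{Thm=General}.

\subsection{A Hilbert-Schmidt formula}

\begin{prop}\label{Prop=HS}
Let $\bG$ be of Kac type and let $\Phi$ have summable defect. Then $\Psi^{a,c}T_t$ extends to a Hilbert-Schmidt operator on $L_2(\bG)$ for all $a,c\in\cA$ and $t>0$.
\end{prop}

\begin{proof}
Let $\alpha,\beta,\gamma\in\Irr(\bG)$, and write $U=u^\alpha_{12}u^\beta_{13}u^\gamma_{14}$ and $K=K(\alpha,\beta,\gamma)$. Apply \eqref{Eqn=D} to each of the four terms of $\Psi$. It shows that the elements $\Psi^{u^\alpha_{ij},u^\gamma_{mn}}(u^\beta_{kl})$ are exactly the entries of the matrix $U(1\otimes K)$. Since $U$ is unitary, the squares of their $L_2$-norms add up to $\Tr(K^\ast K)$. Using the orthonormal basis $n_\beta^{1/2}u^\beta_{kl}$ we get
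\[
\sum_{i,j,m,n}\big\Vert\Psi^{u^\alpha_{ij},u^\gamma_{mn}}T_t\big\Vert_{\rm HS}^2
=\sum_\beta e^{-2t\Delta_\beta}\,n_\beta\Tr(K^\ast K)
\leq n_\alpha n_\gamma\sum_\beta e^{-2t\Delta_\beta}\,n_\beta^2\Vert K\Vert^2<\infty .
\]
The claim follows because $\Psi^{a,c}$ is bilinear in $(a,c)$.
\end{proof}

\section{Integrating along the semi-group}\label{Sect=Theta}

In Sections \ref{Sect=Theta}--\ref{Sect=AO} we let $\bG$ and $\Phi$ be as in Theorem \ref{Thm=General}. Put $M=L_\infty(\bG)$, $\tM=M\overline\otimes M^\op$ and $\tA=\cA\otimes_{\rm alg}\cA^\op$. For $z\in\tA$ and $r\geq0$ write $z_r=(\Phi_r\otimes\Phi_r^\op)(z)$. Define $\Gamma(z):\cA\to\cA$, linearly in $z\in\tA$, by
\[
\Gamma(a\otimes c^\op)=L_a\Delta R_c+R_c\Delta L_a-L_{\Delta(a)}R_c-L_aR_{\Delta(c)} .
\]
In particular $\Gamma(1)=2\Delta$. The symmetry of $\Delta$ gives
\begin{equation}\label{Eqn=Rotate}
\langle\Gamma(a\otimes c^\op)x,y\rangle=-\tau\big(\Psi^{y^\ast,x}(a)\,c\big),\qquad a,c,x,y\in\cA .
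\end{equation}

\begin{lem}\label{Lem=Omega}
For $r>0$ and $x,y\in\cA$, the functional $z\mapsto\langle\Gamma(z_r)x,y\rangle$ extends to a normal functional $\omega^r_{x,y}$ on $\tM$, which is norm continuous in $r$. Moreover,
\begin{equation}\label{Eqn=Positive}
\sum_{i,j}\omega^r_{x_j,x_i}(z_i^\ast z_j)\geq0\qquad\text{for all finite families }x_i\in\cA,\ z_i\in\tM .
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{Prop=HS} the operator $X_r=-T_r\Psi^{y^\ast,x}T_r$ is Hilbert-Schmidt. It is continuous in $r>0$ for the Hilbert-Schmidt norm. Let $(e_k)$ be an orthonormal basis of $H$ contained in $\cA$. By \eqref{Eqn=Rotate} our functional is
\[
a\otimes c^\op\mapsto\tau(X_r(a)c)=\sum_k\tau(e_k^\ast a)\,\tau(X_r(e_k)c).
\]
So it has the density $\sum_ke_k^\ast\otimes X_r(e_k)^\op\in L_2(\tM)$, whose $L_2$-norm is $\Vert X_r\Vert_{\rm HS}$. This proves the first claim.

For $\epsilon>0$ let $(\pi_\epsilon,\xi)$ be the GNS representation of the state $a\otimes c^\op\mapsto\tau(\Phi_\epsilon(a)c)$ on $M\otimes_{\max}M^\op$. In bimodule notation put $d_\epsilon(x)=x\xi-\xi x$. Then
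\[
\langle a\,d_\epsilon(x)\,c,d_\epsilon(y)\rangle
=\tau\Big(\big[\Phi_\epsilon(y^\ast ax)-\Phi_\epsilon(y^\ast a)x-y^\ast\Phi_\epsilon(ax)+y^\ast\Phi_\epsilon(a)x\big]c\Big).
\]
The right hand side vanishes at $\epsilon=0$, and its derivative there is \eqref{Eqn=Rotate}. Hence
\[
\omega^r_{x,y}(z)=\lim_{\epsilon\searrow0}\epsilon^{-1}\langle\pi_\epsilon(z_r)d_\epsilon(x),d_\epsilon(y)\rangle,\qquad z\in\tA .
\]
The map $\Phi_r\otimes\Phi_r^\op$ is cp on $M\otimes_{\max}M^\op$ \cite[Theorem 3.5.3]{BO}. This gives \eqref{Eqn=Positive} for $z_i\in\tA$. The general case follows from normality and Kaplansky's density theorem.
\end{proof}

\begin{prop}\label{Prop=Theta}
\begin{enumerate}
\item For each $t>0$ there is a cp contraction $\theta_t:\tM\to B(H)$ such that, for all $a\in M$,
\[
\theta_t(a\otimes1)=L_{\Phi_t(a)}-T_tL_aT_t,\qquad
\theta_t(1\otimes a^\op)=R_{\Phi_t(a)}-T_tR_aT_t .
\]
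\item There is a cp contraction $\theta:\tM\to B(H)$ such that $\theta(a\otimes1)\equiv L_a$ and $\theta(1\otimes a^\op)\equiv R_a$ for all $a\in\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $t>0$. Put $r(s)=t-s$ for (1) and $r(s)=s$ for (2). For $x,y\in\cA$ set
\[
\omega_{x,y}=\int_0^t\omega^{r(s)}_{T_sx,T_sy}\,ds\ \in\tM_\ast .
\]
The integrand is norm continuous on $(0,t)$, since $T_sx$ and $T_sy$ stay in a finite dimensional subspace of $\cA$. We have $\omega^r_{x,x}(1)=2\Vert\Delta^{1/2}x\Vert_2^2$. So \eqref{Eqn=Positive} and the Cauchy-Schwarz inequality give
\[
\Vert\omega^r_{x,y}\Vert\leq2\Vert\Delta^{1/2}x\Vert_2\Vert\Delta^{1/2}y\Vert_2 .
\]
Thus the integral converges. As $\int_0^t2\Vert\Delta^{1/2}T_sx\Vert_2^2\,ds\leq\Vert x\Vert_2^2$, we also get $\Vert\omega_{x,y}\Vert\leq\Vert x\Vert_2\Vert y\Vert_2$. Therefore $\langle\theta(z)x,y\rangle=\omega_{x,y}(z)$ defines a normal contraction $\theta:\tM\to B(H)$. It is cp by \eqref{Eqn=Positive}.

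Let $a\in\cA$ and put $a_s=\Phi_{r(s)}(a)$. Since $\Gamma(a_s\otimes1)=\Delta L_{a_s}+L_{a_s}\Delta-L_{\Delta(a_s)}$, we have on $\cA$
\[
-\frac{d}{ds}\,T_sL_{a_s}T_s=T_s\Gamma(a_s\otimes1)T_s+(1+r'(s))\,T_sL_{\Delta(a_s)}T_s .
\]
Integration gives
\begin{equation}\label{Eqn=Duhamel}
\theta(a\otimes1)=L_{a_0}-T_tL_{a_t}T_t-\int_0^t(1+r'(s))\,T_sL_{\Delta(a_s)}T_s\,ds .
\end{equation}
The same computation gives \eqref{Eqn=Duhamel} for $\theta(1\otimes a^\op)$, with $R$ in place of $L$.

If $r(s)=t-s$, the integral in \eqref{Eqn=Duhamel} is zero. This proves (1) for $a\in\cA$, and then for $a\in M$ by normality. If $r(s)=s$, then $a_0=a$ and the integrand is bounded, compact-valued and norm continuous on $(0,t]$. So the last two terms of \eqref{Eqn=Duhamel} are compact, which proves (2).
\end{proof}

\section{Strong solidity}\label{Sect=Solid}

Assume that $M$ has the W$^\ast$-CBAP and let $P\subseteq M$ be diffuse and amenable. For $u\in\Nor_M(P)$ put $w_u=L_uR_{u^\ast}$.

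\begin{lem}\label{Lem=State}
There is a state $\varphi$ on $B(H)$ that vanishes on the compact operators, is invariant under ${\rm Ad}(w_u)$ for all $u\in\Nor_M(P)$, and satisfies $\varphi(L_a)=\varphi(R_a)=\tau(a)$ for all $a\in M$.
\end{lem}

\begin{proof}
View the vectors $\eta_i$ of Theorem \ref{Thm=WC} in $H\otimes\overline H$. Let $\varphi$ be a weak$^\ast$ cluster point of the states $X\mapsto\langle(X\otimes1)\eta_i,\eta_i\rangle$. It is invariant under ${\rm Ad}(w_u)$, and under ${\rm Ad}(L_v)$ for unitaries $v\in P$. Since $\eta_i$ is a positive element of $L_2(P\overline\otimes\overline P)$, the $i$-th state takes the value $(\tau\otimes\tau)((E_P(a)\otimes1)\eta_i^2)=\tau(a)$ on both $L_a$ and $R_a$. Here $E_P$ is the trace preserving expectation onto $P$.

As $P$ is diffuse, it contains a Haar unitary $v$. Let $e$ be the projection of $H$ onto $\mathbb C1$. The projections $L_v^keL_v^{-k}$ are mutually orthogonal. So for $x\in M$ and every $n$,
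\[
n\,\varphi(R_xeR_x^\ast)=\varphi\Big(R_x\sum_{k=1}^nL_v^keL_v^{-k}R_x^\ast\Big)\leq\Vert x\Vert^2 .
\]
Thus $\varphi$ vanishes on the operators $R_xeR_x^\ast=\langle\,\cdot\,,x\rangle x$, whose span is dense in the compact operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=General}, part (1)]
Fix $t>0$ and represent $\tM$ on $H\otimes H$ by $a\otimes c^\op\mapsto L_a\otimes R_c$. By the theorems of Arveson and Stinespring there are a unital representation $\pi$ of $B(H\otimes H)$ on a Hilbert space $\mathcal K$ and a contraction $V:H\to\mathcal K$ with $\theta_t=V^\ast\pi(\cdot)V$ on $\tM$. Define
\[
\psi_t(X)=\varphi\big(V^\ast\pi(X\otimes1)V\big),\qquad X\in B(H).
\]
Since $T_t$ is compact, Proposition \ref{Prop=Theta} (1) shows that $\psi_t$ is a state with $\psi_t(L_a)=\tau(a)$ for all $a\in M$.

Let $u\in\Nor_M(P)$ and put
\[
Y_1=\pi(L_u\otimes1)V-VL_u,\qquad Y_2=\pi(1\otimes R_{u^\ast})V-VR_{u^\ast},\qquad b=2-u^\ast\Phi_t(u)-\Phi_t(u^\ast)u .
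\]
Expanding the products and using Proposition \ref{Prop=Theta} (1) again, we find $Y_1^\ast Y_1\equiv L_b$ and $Y_2^\ast Y_2\equiv R_b$. For $Y:H\to\mathcal K$ write $\Vert Y\Vert_\varphi=\varphi(Y^\ast Y)^{1/2}$. As $L_b$ commutes with $R_{u^\ast}$, we get $\Vert Y_1R_{u^\ast}\Vert_\varphi^2=\Vert Y_2\Vert_\varphi^2=\tau(b)$. Hence, with $W=\pi(L_u\otimes R_{u^\ast})$,
\[
\Vert WV-Vw_u\Vert_\varphi=\Vert\pi(L_u\otimes1)Y_2+Y_1R_{u^\ast}\Vert_\varphi\leq2\tau(b)^{1/2}.
\]
By the definition of $\psi_t$ and the invariance of $\varphi$, respectively,
\[
\psi_t(L_u^\ast XL_u)=\varphi\big((WV)^\ast\pi(X\otimes1)WV\big),\qquad
\psi_t(X)=\varphi\big((Vw_u)^\ast\pi(X\otimes1)Vw_u\big).
\]
The Cauchy-Schwarz inequality now gives
\[
|\psi_t(L_u^\ast XL_u)-\psi_t(X)|\leq4\Vert X\Vert\,\tau(b)^{1/2}.
\]
Here $\tau(b)\leq2\Vert u-\Phi_t(u)\Vert_2$, which tends to $0$ as $t\searrow0$.

Let $\psi$ be a weak$^\ast$ cluster point of $\psi_t$ as $t\searrow0$. It extends $\tau$, and $\psi(L_aX)=\psi(XL_a)$ for all $a$ in the span of $\Nor_M(P)$. For $a\in M$ both sides are bounded in modulus by $\Vert a\Vert_2\Vert X\Vert$. So the equality holds for all $a\in\Nor_M(P)''$, and this algebra is amenable.
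\end{proof}

\section{The Akemann-Ostrand property}\label{Sect=AO}

\begin{proof}[Proof of Theorem \ref{Thm=General}, part (2)]
Let $B=C_r(\bG)$ and restrict the map $\theta$ of Proposition \ref{Prop=Theta} (2) to $B\otimes_{\min}B^\op$. The operator $1-\theta(1)$ is positive and compact. After adding $(\tau\otimes\tau)(\cdot)(1-\theta(1))$ we may therefore assume that $\theta$ is ucp.

Let $\rho$ be the quotient map onto the Calkin algebra. By norm density of $\cA$ we have $\rho\theta(a\otimes1)=\rho(L_a)$ and $\rho\theta(1\otimes c^\op)=\rho(R_c)$ for all $a,c\in B$. In particular $B\otimes1$ lies in the multiplicative domain of $\rho\theta$. Hence $\rho\theta(a\otimes c^\op)=\rho(L_aR_c)$. As $B$ is locally reflexive, this is AO$^+$.
\end{proof}

\section{Applications: free wreath products and easy quantum groups}\label{Sect=Examples}

Call a compact quantum group, not necessarily of Kac type, {\it admissible} if it carries an immediately $L_2$-compact QMS of central multipliers with summable defect. The duals of finite groups are admissible with $\Delta=0$, and the dual of $\mathbb Z$ is admissible with $\Delta_n=|n|$.

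\subsection{Reduction to generators}

\begin{lem}\label{Lem=Generators}
Let $S\subseteq\Irr(\bG)$ be such that every irreducible is contained in a tensor product of elements of $S$. If \eqref{Eqn=Summable} holds for all $\alpha,\gamma\in S$, then the defect is summable.
\end{lem}

\begin{proof}
Write $\Phi_t=V^\ast\pi(\cdot)V$ in Stinespring form. For a representation $u=u^\beta$ we have, after amplification, $|\pi(u)V-Vu|^2=2(1-e^{-tD_\beta})$. So $\Vert1-e^{-tD_\beta}\Vert^{1/2}$ is subadditive under tensor products. Letting $t\searrow0$ gives $\Delta_{\beta'}\leq2\Delta_{\alpha'}+2\Delta_\beta$ whenever $\beta'\subseteq\alpha'\otimes\beta$ and all three are irreducible.

In each variable, the norm of $K$ is the maximum of its norms over the irreducible components. Moreover,
\[
K(\alpha\otimes\alpha',\beta,\gamma)=K(\alpha,\alpha'\otimes\beta,\gamma)+1\otimes K(\alpha',\beta,\gamma).
\]
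Suppose that \eqref{Eqn=Summable} holds for $(\alpha,\gamma)$ and $(\alpha',\gamma)$, with $\alpha'$ irreducible. If $\beta'\subseteq\alpha'\otimes\beta$, then $\beta\subseteq\overline{\alpha'}\otimes\beta'$. So $\qdim(\beta)\leq\qdim(\alpha')\qdim(\beta')$, and by \eqref{Eqn=Count} each $\beta'$ arises from at most $n_{\alpha'}^2$ irreducibles $\beta$. Also $e^{-t\Delta_\beta}\leq e^{t\Delta_{\alpha'}}e^{-t\Delta_{\beta'}/2}$. Hence \eqref{Eqn=Summable} holds for $(\alpha\otimes\alpha',\gamma)$. The third variable is treated in the same way, and the lemma follows by induction.
\end{proof}

\subsection{Quantum $SU(2)$}
We use the same semi-group as \cite{Cas}. A trace computation replaces the estimates from \cite[Appendix]{VV} that are used there.

\begin{prop}\label{Prop=SUq2}
$SU_q(2)$ is admissible for $0<|q|<1$.
\end{prop}

\begin{proof}
Write $\kappa=|q|+|q|^{-1}=2\cosh\lambda$ with $\lambda>0$. The irreducibles $u_n$, $n\geq0$, have quantum dimensions $d_n=U_n(\kappa)=\sinh((n+1)\lambda)/\sinh\lambda$, where the $U_n$ are the dilated Chebyshev polynomials.

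By \cite[Section 3]{CFY}, the central multiplier with symbol $(U_n(x)/U_n(\kappa))^3$ is ucp for $2\leq x<\kappa$. Take its $k$-th power at $x=\kappa-t/(3k)$ and let $k\to\infty$. We obtain a QMS with
\[
\Delta_n=\frac{U_n'(\kappa)}{U_n(\kappa)}=\frac{(n+1)\coth((n+1)\lambda)-\coth\lambda}{2\sinh\lambda}=c_0+c_1n+O(nd_n^{-2}),\qquad c_1>0 .
\]
It is immediately $L_2$-compact. The first differences of $(\Delta_n)$ are bounded and the second differences are $O(d_n^{-1})$. By Lemma \ref{Lem=Generators} it suffices to show that $K_n=K(u_1,u_n,u_1)$ has norm $O(d_n^{-1})$.

For $n\geq2$ we have $u_1\otimes u_n\otimes u_1=u_{n+2}\oplus2u_n\oplus u_{n-2}$. On $u_{n\pm2}$ the operator $K_n$ is the second difference $\Delta_{n\pm2}-2\Delta_{n\pm1}+\Delta_n$. Let $p$ and $p'$ be the projections onto $u_{n-1}\otimes u_1$ and $u_1\otimes u_{n-1}$. On the multiplicity space $\mathbb C^2$ of $u_n$ they act as rank one projections $p_0$ and $p_0'$, and $K_n$ acts as
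\[
(2\Delta_n-\Delta_{n+1}-\Delta_{n-1})+(\Delta_{n+1}-\Delta_{n-1})(p_0+p_0'-1).
\]

We compute the categorical trace of $pp'$ in two ways. Tracing out the first leg of $p$, or the last leg of $p'$, gives the scalar $d_{n-1}/d_n$. So the trace equals $d_{n-1}^2/d_n$. The isotypical decomposition shows that it also equals $d_{n-2}+d_n\Tr(p_0p_0')$. Since $d_{n-1}^2-d_nd_{n-2}=1$, we get $\Tr(p_0p_0')=d_n^{-2}$. Finally $(p_0+p_0'-1)^2=\Tr(p_0p_0')1$, so $\Vert p_0+p_0'-1\Vert=d_n^{-1}$.
\end{proof}

\subsection{Stability properties}

\begin{prop}\label{Prop=Stable}
Admissibility is preserved by monoidal equivalence, passage to dual quantum subgroups, direct products with $\mathbb Z_2$, and free products.
\end{prop}

\begin{proof}
Central ucp multipliers transfer along monoidal equivalences \cite[Proposition 6.3]{Freslon}, and \eqref{Eqn=Summable} depends only on the representation category. For a dual quantum subgroup we restrict $\Phi$. For a product with $\mathbb Z_2$ we use $\Phi_t\otimes\id$.

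Now let $\bG_1$ and $\bG_2$ be admissible. Compose each $\Phi_t$ with $x\mapsto e^{-t}x+(1-e^{-t})h(x)1$, where $h$ is the Haar state. This adds $1$ to $\Delta_\beta$ for non-trivial $\beta$. For fixed $\alpha$ and $\gamma$ it changes $K(\alpha,\beta,\gamma)$ for only finitely many $\beta$.

The non-trivial irreducibles of $\bG_1\ast\bG_2$ are the alternating words $\beta_1\otimes\dots\otimes\beta_l$ in non-trivial irreducibles of the factors \cite{Wang}. The free product QMS \cite{BD} has eigenvalue $\sum_i\Delta_{\beta_i}$ on such a word. As each $\Delta_{\beta_i}\geq1$, it is immediately $L_2$-compact. The operator $D$ remains additive on an alternating word whose first and last letters are arbitrary representations of the factors.

Take $\alpha,\gamma\in\Irr(\bG_1)\cup\Irr(\bG_2)$ and a non-trivial irreducible $\beta$. By this additivity, the four terms of $K(\alpha,\beta,\gamma)$ cancel unless $\alpha$, $\beta$ and $\gamma$ all come from the same factor. In that case $K$ is the defect of that factor. Lemma \ref{Lem=Generators} completes the proof.
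\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Examples}]
We use the following identifications.
\begin{itemize}
\item For $N\geq3$, $O_N^+$ is monoidally equivalent to some $SU_q(2)$ with $0<|q|<1$ \cite{BRV}, and $U_N^+$ is a dual quantum subgroup of $O_N^+\ast\mathbb T$ \cite{Banica}.
\item For $N\geq5$ and a compact matrix quantum group $\bG$ of Kac type, $\bG\wr_\ast S_N^+$ is monoidally equivalent to a dual quantum subgroup of $\bG\ast SU_q(2)$ with $q+q^{-1}=\sqrt N$ \cite[Theorem 5.11]{LT}. This covers $S_N^+$ and $H_N^{s+}=\widehat{\mathbb Z_s}\wr_\ast S_N^+$.
\item By \cite{Raum} and \cite{Weber}, $B_N^+\simeq O_{N-1}^+$, $B_N'^{+}\simeq O_{N-1}^+\times\mathbb Z_2$, $B_N^{\#+}\simeq O_{N-1}^+\ast\mathbb Z_2$ and $S_N'^{+}\simeq S_N^+\times\mathbb Z_2$.
\end{itemize}
So all the listed quantum groups, which are of Kac type, are admissible by Propositions \ref{Prop=SUq2} and \ref{Prop=Stable}.

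The central almost completely positive approximation property holds for $SU_q(2)$ and for duals of cyclic groups, and it is preserved by the same operations; see \cite{CFY} and \cite[Theorem 6.4]{LT}. It gives the W$^\ast$-CBAP for $L_\infty(\bG)$. It also gives the completely contractive approximation property for $C_r(\bG)$, which is therefore exact and locally reflexive \cite{BO}. Theorem \ref{Thm=General} now applies.
\end{proof}

\end{document}
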